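\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\p}[1]{\left( #1 \right)}
\newcommand{\dd}{\,\mathrm d}

\title{An elementary proof that the Thue--Morse sequence is normal along
Piatetski-Shapiro sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Spiegelhofer's theorem that the
Thue--Morse sequence is normal along $\lfloor n^c\rfloor$ for $1<c<4/3$.
It rests on one explicit cancellation and one variance computation, and it
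uses no Fourier analysis.
\end{abstract}

\section{Introduction}
The Thue--Morse sequence
\[\mathbf t=0110100110010110\ldots\]
records the parity of $s(n)$, the sum of the binary digits of $n$. Like every
automatic sequence, it has only $O(T)$ different subwords of length $T$
(see the book~\cite{AS2003} by Allouche and Shallit). It is therefore far from
being \emph{normal}, which would require each word in $\{0,1\}^T$ to appear
with asymptotic frequency $2^{-T}$, for all $T\geq 1$. Sparse subsequences can
behave differently: by a theorem of Drmota, Mauduit and Rivat~\cite{DMR2019},
the sequence $n\mapsto\mathbf t(n^2)$ is normal.

For the subsequences $n\mapsto\mathbf t(\floor{n^c})$, the first results
concerned single letters. Mauduit and Rivat showed that both letters have
frequency $1/2$ if $1<c<4/3$~\cite{MR95}, and later if
$1<c<7/5$~\cite{MR2005}. Spiegelhofer extended this to
$c\leq 1.42$~\cite{S2014} and then to $c<2$~\cite{S2020}. Words of length two
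were treated by Deshouillers, Drmota and Morgenbesser~\cite{DDM2012} for
$1<c<10/9$.

Normality was established by Spiegelhofer~\cite{S2015} for $1<c<4/3$. His
argument takes an estimate for discrete Fourier coefficients
from~\cite{DMR2019}. It combines this with a carry propagation lemma, a
dissection of the range of $n$ according to $cn^{c-1}$ and the fractional part
of $n^c$, and a discrepancy lemma derived from the Erd\H{o}s--Tur\'an
inequality and an exponential sum estimate.\footnote{In the arXiv version
of~\cite{S2015}, the proof of the discrepancy lemma uses the incorrect bound
$\sum_{1\leq h\leq H}h^{-3/2}\ll H^{-1/2}$. The theorem itself is not in
doubt, since it is contained in~\cite{MS2017}.}
M\"ullner and Spiegelhofer~\cite{MS2017} reached $1<c<3/2$, with a power
saving, by a longer argument that needs a new Fourier estimate.

The purpose of this note is to prove the theorem of~\cite{S2015} from scratch,
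with calculus and the Cauchy--Schwarz inequality as the only tools. We keep
three ideas from earlier work: the removal of high digits by van der Corput
differencing~\cite{MR2009,S2015}, linear approximation followed by an average
over the slope~\cite{S2014,MS2017}, and a recursion that keeps track of
carries~\cite{DMR2019}. There are two simplifications. First, we exhibit two
terms of this recursion that cancel exactly, which takes the place of the
Fourier estimate. Second, we work with real variables and replace points by
short intervals. Equidistribution then follows from a variance computation,
and one exceptional set of small measure accounts for both integer parts and
carries, so that no dissection is needed. Two closing remarks show that the
argument also covers the more general functions considered in~\cite{S2015}
and, with one classical exponential sum estimate, the range $1<c<3/2$.

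We write $\{x\}$ for the fractional part of $x$ and $\lVert x\rVert$ for its
distance to the nearest integer. A sum over $h<H$ starts at $h=0$. For real
$x\geq 0$ we put $\tau(x)=(-1)^{s(\floor x)}$. If $Q$ is a power of two and
$k\geq 0$ is an integer, then
\begin{equation}\label{eqn:mult}
\tau(kQ+x)=\tau(k)\tau(x)\qquad\text{for }0\leq x<Q.
\end{equation}

\section{The main result}
\begin{theorem}[Spiegelhofer]\label{thm:main}
For every $c\in(1,4/3)$, the sequence $n\mapsto\mathbf t\p{\floor{n^c}}$ is
normal.
\end{theorem}
The word $(\varepsilon_0,\ldots,\varepsilon_{T-1})$ occurs at position $n$ or
not according as
\[
2^{-T}\prod_{\ell<T}\bigl(1+(-1)^{\varepsilon_\ell}\tau((n+\ell)^c)\bigr)
\]
equals $1$ or $0$. Multiplying out reduces the theorem to the following
statement.
\begin{proposition}\label{prp:main}
Let $1<c<4/3$ and let $S$ be a finite, nonempty set of nonnegative integers.
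Then
\[
\sum_{n=1}^N\prod_{\ell\in S}\tau\bigl((n+\ell)^c\bigr)=o(N)
\qquad(N\to\infty).
\]
\end{proposition}
The next section contains three lemmas, of which only the first involves
digits, and an outline of how they fit together. The proposition is proved in
the last section.

\section{Auxiliary results}
Fix $T\geq 1$ and a set $S$ with $0\in S\subseteq\{0,\ldots,T-1\}$, and define
\[
F(x,y)=\prod_{\ell\in S}\tau(x+\ell y)\qquad(x,y\geq 0).
\]
Let $p\geq 2T$ be a power of two, set $q=4p$, and define $\eta>0$ by
$q^{2-\eta}=q^2-2$. Our first lemma says that $F(\cdot,y)$ has small mean for
most $y$. It plays the role of the Fourier estimate that~\cite{S2015} quotes
from~\cite{DMR2019}. Cancellation in recursions of this kind is also exploited
in~\cite{MS2017} and by Konieczny~\cite{K2019}.
\begin{lemma}\label{lem:digits}
Let $Q=q^m$, where $m\geq 0$ is an integer, and put
\[
U(y)=\abs{\frac 1Q\int_0^QF(x,y)\dd x}.
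\]
Then $\frac 1Q\int_0^QU(y)\dd y\leq Q^{-\eta}$.
\end{lemma}
\begin{proof}
Call a family of integers $i=(i_\ell)_{\ell\in S}$ a \emph{carry vector} if
$0\leq i_\ell\leq\ell$ for all $\ell\in S$. For integers $d\geq 0$ let
\[
G_m^i(d)=\sum_{u<q^m}\prod_{\ell\in S}\tau(u+\ell d+i_\ell),
\qquad
M_m(d)=\max_i\abs{G_m^i(d)},
\]
where $i$ runs over the carry vectors. For an integer $u$ and $0\leq\xi<1$ we
have
\[
\floor{u+\xi+\ell y}=u+\ell\floor y+\floor{\xi+\ell\{y\}},
\]
and the numbers $\floor{\xi+\ell\{y\}}$ form a carry vector. Summing over $u$
and integrating over $\xi$ gives $QU(y)\leq M_m(\floor y)$. It is thus enough
to show that
\begin{equation}\label{eqn:M_sum}
\sum_{d<q^m}M_m(d)\leq(q^2-2)^m.
\end{equation}

Fix a carry vector $i$ and a digit $b\in\{0,\ldots,q-1\}$. For each
$a\in\{0,\ldots,q-1\}$ divide with remainder:
\[
a+\ell b+i_\ell=qj_\ell+r_\ell,\qquad 0\leq r_\ell<q.
\]
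The left hand side is less than $(\ell+1)q$, so $j(a)=(j_\ell)_{\ell\in S}$ is
again a carry vector. Let $\sigma(a)=\prod_{\ell\in S}\tau(r_\ell)$. Writing
$u=qv+a$ and using~\eqref{eqn:mult}, we find that
\begin{equation}\label{eqn:recursion}
G_{m+1}^i(qd+b)=\sum_{a<q}\sigma(a)\,G_m^{j(a)}(d).
\end{equation}
In particular, $M_{m+1}(qd+b)\leq qM_m(d)$.

If $b=1$, the terms $a=p-1$ and $a=2p-1$ in~\eqref{eqn:recursion} cancel.
Indeed, since $\ell+i_\ell<p$, both have $j(a)=0$ and $r_\ell=a+\ell+i_\ell$.
For $\ell\geq 1$ the number $k=\ell+i_\ell-1$ lies in $[0,p)$, so the
corresponding factors $\tau(p+k)$ and $\tau(2p+k)$ of $\sigma(a)$ are equal.
For $\ell=0$ the factors are $\tau(p-1)$ and $\tau(2p-1)$, which are opposite.
Hence $M_{m+1}(qd+1)\leq(q-2)M_m(d)$, and therefore
\[
\sum_{b<q}M_{m+1}(qd+b)\leq(q^2-2)M_m(d).
\]
Since $M_0(0)=1$, induction yields~\eqref{eqn:M_sum}.
\end{proof}

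The second lemma says that, for most $y$, short intervals placed at
$0,y,2y,\ldots$ cover the circle of length $Q$ evenly. This is the familiar
pairwise independence of the terms of a random arithmetic progression, used for
example in~\cite{CG89}.
\begin{lemma}\label{lem:variance}
Let $Q,H\geq 1$ be integers and $0<\delta<1$. Let $\chi$ be the $Q$-periodic
function equal to $Q/\delta$ on $[0,\delta)$ and to $0$ on $[\delta,Q)$, and
put
\[
V(y)=\frac 1Q\int_0^Q\Bigl(\frac 1H\sum_{h<H}\chi(x-hy)-1\Bigr)^2\dd x.
\]
Then $\frac 1Q\int_0^QV(y)\dd y\leq Q/(\delta H)$.
\end{lemma}
\begin{proof}
The function $g=\chi-1$ has mean $0$ and mean square $Q/\delta-1$. Expanding
the square and translating $x$, we get
\[
\frac 1Q\int_0^QV(y)\dd y
=\frac 1{H^2}\sum_{h,h'<H}\frac 1{Q^2}
\int_0^Qg(x)\int_0^Qg\bigl(x+(h-h')y\bigr)\dd y\dd x.
\]
The inner integral vanishes for $h\neq h'$, and the terms with $h=h'$
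contribute $(Q/\delta-1)/H$ in total.
\end{proof}

The last lemma is the qualitative form of van der Corput's inequality. We
include the standard proof.
\begin{lemma}\label{lem:vdc}
Let $\varphi(n)\in\{-1,1\}$ for $n\geq 1$. If
$\sum_{n=1}^N\varphi(n)\varphi(n+r)=o(N)$ for every integer $r\geq 1$, then
$\sum_{n=1}^N\varphi(n)=o(N)$.
\end{lemma}
\begin{proof}
A shift by $h$ changes $\sum_{n=1}^N\varphi(n)$ by at most $2h$. For every
sequence of signs and all $H\geq 1$ we therefore have
\begin{equation}\label{eqn:shift}
\Bigl|\frac 1N\sum_{n=1}^N\varphi(n)\Bigr|
\leq\frac 1N\sum_{n=1}^N\Bigl|\frac 1H\sum_{h<H}\varphi(n+h)\Bigr|+\frac{2H}N.
\end{equation}
Fix $H$. By hypothesis, the mean square of $\frac 1H\sum_{h<H}\varphi(n+h)$
over $1\leq n\leq N$ tends to $1/H$. By the Cauchy--Schwarz inequality the
right hand side of~\eqref{eqn:shift} is at most $H^{-1/2}+o(1)$, and $H$ is
arbitrary.
\end{proof}

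\noindent
\textbf{Idea of the proof of Proposition~\ref{prp:main}.}
Lemma~\ref{lem:vdc} lets us assume that $\abs S$ is even. Let $Q$ be a power of
$q$ somewhat larger than the slope $y\approx N^{c-1}$ of $x^c$. The numbers
$x+\ell y$ then usually have the same quotient on division by $Q$. Its digits
are counted an even number of times, so $F(x,y)$ essentially depends only on
$x$ modulo $Q$. On a block of $H\approx N^{1/3}$ consecutive integers, $n^c$ is
almost an arithmetic progression, and $H$ is much larger than $Q$. (Each of
these two facts comes from $c<4/3$.) For most slopes,
Lemma~\ref{lem:variance} turns the average over the block into the mean of
$F(\cdot,y)$ on $[0,Q)$, and this mean is small by Lemma~\ref{lem:digits}.

\section{Proof of the theorem}
Let $f(x)=x^c$ and $\varphi(n)=\prod_{\ell\in S}\tau(f(n+\ell))$. For
$r\geq 1$, the number $\varphi(n)\varphi(n+r)$ is the analogous product over
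the symmetric difference of $S$ and $S+r$, a nonempty set of even cardinality.
By Lemma~\ref{lem:vdc} it suffices to prove Proposition~\ref{prp:main} when
$\abs S$ is even. Translating $S$ changes the sum by a bounded amount, so we
may also assume that $0\in S\subseteq\{0,\ldots,T-1\}$.

Fix $\delta\in(0,1)$. Put $H=\floor{N^{1/3}}$, let $Q$ be the least power of
$q$ with $Q\geq f'(N)/\delta$, and let $U$, $\chi$ and $V$ be as in
Lemmas~\ref{lem:digits} and~\ref{lem:variance}. Since $c<4/3$, we have
\begin{equation}\label{eqn:flat}
(H+T)^2f''(\delta N)\leq\delta
\end{equation}
for all large $N$, and we consider only such $N$.

We first treat a single block. Let $z\in[\delta N,N]$ be real, and set
\[
n=\lceil z\rceil,\qquad y=f'(z)\leq\delta Q,\qquad x_h=f(n)+hy.
\]
As $f''$ is positive and decreasing, $\abs{f'-y}\leq(H+T)f''(\delta N)$ on
$[z,z+H+T]$. Thus~\eqref{eqn:flat} gives
\begin{equation}\label{eqn:linear}
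\abs{f(n+h+\ell)-x_h-\ell y}\leq\delta
\qquad(0\leq h<H,\ \ell\in S).
\end{equation}
We place an interval of length $\delta$ at each $x_h$, once without and once
with a sign:
\[
\rho(x)=\frac 1H\sum_{h<H}\chi(x-x_h),
\qquad
w(x)=\frac 1H\sum_{h<H}\varphi(n+h)\chi(x-x_h).
\]
Call $x\in[0,Q)$ \emph{good} if $x+Ty<Q$ and $\lVert x+\ell y\rVert>2\delta$
for all $\ell\in S$. The other points of $[0,Q)$ form a set $B$ of measure at
most $Ty+4T\delta Q\leq 5T\delta Q$.

Suppose that $x$ is good and $\chi(x-x_h)\neq 0$. Then $0\leq kQ+x-x_h<\delta$
for some integer $k$, and $k\geq 0$ because $x_h\geq 0$ and $x<Q$.
By~\eqref{eqn:linear}, the numbers $f(n+h+\ell)$ and $kQ+x+\ell y$ differ by at
most $2\delta$, so they have the same integer part. Since $x+\ell y<Q$ and
$\abs S$ is even, \eqref{eqn:mult} yields
\[
\varphi(n+h)=\prod_{\ell\in S}\tau(kQ+x+\ell y)=\tau(k)^{\abs S}F(x,y)=F(x,y).
\]
This shows that $w(x)=F(x,y)\rho(x)$ for good $x$. On $B$ we still have
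$\abs{w(x)}\leq\rho(x)$. As $\abs F=1$, it follows in both cases that
\[
\abs{w(x)-F(x,y)}\leq\abs{\rho(x)-1}+2\cdot\mathbf 1_B(x).
\]
Take the mean over $x\in[0,Q)$. The mean of $\chi$ is $1$, and by periodicity
the mean of $(\rho-1)^2$ is $V(y)$. The Cauchy--Schwarz inequality therefore
gives
\begin{equation}\label{eqn:block}
\Bigl|\frac 1H\sum_{h<H}\varphi(n+h)\Bigr|\leq U(y)+V(y)^{1/2}+10T\delta.
\end{equation}

It remains to average over the blocks. Write the sum over $n$ on the right
of~\eqref{eqn:shift} as an integral over $z\in(0,N]$, with $n=\lceil z\rceil$.
We bound the integrand by $1$ for $z<\delta N$ and by~\eqref{eqn:block}
otherwise. For any measurable $g\geq 0$, the substitution $y=f'(z)$ shows that
\[
\frac 1N\int_{\delta N}^Ng\bigl(f'(z)\bigr)\dd z
\leq\frac WQ\int_0^Qg(y)\dd y,
\qquad\text{where }W=\frac Q{Nf''(N)}.
\]
We apply this to $g=U$ and, after the Cauchy--Schwarz inequality, to $g=V$.
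Lemmas~\ref{lem:digits} and~\ref{lem:variance} then give
\begin{equation}\label{eqn:final}
\Bigl|\frac 1N\sum_{n=1}^N\varphi(n)\Bigr|
\leq WQ^{-\eta}+\p{\frac{WQ}{\delta H}}^{1/2}+\frac{2H}N+11T\delta.
\end{equation}
Let $N\to\infty$ with $\delta$ fixed. Then $Q$ has the order of magnitude
$N^{c-1}$, so $W$ is bounded, $Q\to\infty$, and $Q/H\to 0$ because $c<4/3$.
The upper limit of the left hand side is thus at most $11T\delta$. As $\delta$
is arbitrary, Proposition~\ref{prp:main} and Theorem~\ref{thm:main} follow.
\qed

\medskip
In the two remarks below, implied constants may depend on $f$, $T$ and
$\delta$.

\begin{remark}
In~\cite{S2015}, normality along $\floor{f(n)}$ is stated more generally for
$C^2$ functions on a half-line such that $f,f',f''>0$, the function $f''$ is
nonincreasing, $f''(2x)\geq f''(x)/2$, and
\[
x^{-1}\log^kx\ll_k f''(x)\ll x^{-2/3}\log^{-1}x\qquad\text{for every }k\geq 0.
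\]
The proof above covers these functions if we take
$H=\lfloor N^{1/3}\log^{1/4}N\rfloor$ and define the finitely many missing
values of $\varphi$ arbitrarily. Indeed, \eqref{eqn:flat} holds for large $N$,
and hence so does~\eqref{eqn:final}. Iterating the doubling condition gives
$f''(x)\leq 2Nf''(N)/x$ for $x\leq N$, and by integration $W\ll\log N$.
Integrating the displayed bounds gives $\log^kN\ll_k Q\ll N^{1/3}/\log N$.
Hence $WQ^{-\eta}\to 0$ and $WQ/H\ll\log^{-1/4}N$, as required.
\end{remark}

\begin{remark}
Normality for $1<c<3/2$, which is due to M\"ullner and
Spiegelhofer~\cite{MS2017}, follows if Lemma~\ref{lem:variance} is replaced by
van der Corput's second derivative test~\cite[Theorem~2.2]{GK91}. This states
that if $g$ is a real $C^2$ function with $\abs{g''}\asymp\Lambda>0$ on an
interval $I$ of length $H\geq 1$, then
$\sum_{m\in I}\exp(2\pi i g(m))\ll H\Lambda^{1/2}+\Lambda^{-1/2}$.

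Choose $\kappa$ with $1/2<\kappa<2-c$, and take $H=\floor{N^\kappa}$ and
$x_h=f(n+h)$. The left hand side of~\eqref{eqn:linear} is now at most
$T(H+T)f''(\delta N)=o(1)$. Thus~\eqref{eqn:block} remains true for large $N$,
with the mean of $(\rho-1)^2$ in place of $V(y)$. For $k\geq 1$, the $k$-th
Fourier coefficient of $\chi$ is $\ll\min(1,Q/k)$, and the test applies to
$g=kf/Q$ on $[n,n+H)$ with $\Lambda=k/N$. Using it for $k\leq N$, we obtain
from Parseval's identity
\begin{align*}
\frac 1Q\int_0^Q(\rho(x)-1)^2\dd x
&\ll\sum_{k=1}^N\min\p{1,\frac{Q^2}{k^2}}\p{\frac kN+\frac N{kH^2}}
+\sum_{k>N}\frac{Q^2}{k^2}\\
&\ll\p{N^{2c-3}+N^{1-2\kappa}}\log N,
\end{align*}
uniformly in $z$. Hence~\eqref{eqn:final} holds with $o(1)$ in place of its
second term, and the proof ends as before.
\end{remark}

\end{document}
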